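\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\chiwf}{\chi_{\mathrm{wf}}}

\begin{document}

\begin{flushleft}
{\huge\bfseries\boldmath Wait-Free Graph Coloring with $2\Delta+1$ Colors\par}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{quote}
\noindent\textbf{Abstract.}
We give a deterministic wait-free algorithm that colors every graph of maximum degree $\Delta$ with $2\Delta+1$ colors in the asynchronous, crash-prone version of the \LOCAL{} model. This answers a question left open by Fraigniaud, Lambein-Monette and Rabie [DISC'22]. The number of colors is optimal whenever $\Delta+1$ is a prime power, and optimal up to lower order terms for all $\Delta$. The best previous algorithm, whatever the running time, uses $\frac12(\Delta+1)(\Delta+2)-1$ colors [Balliu et al., DISC'24]. As in the synchronous algorithm of [Maus, SPAA'21], every node works through a sequence of trial colors. We compute these sequences during the execution, in such a way that a neighbor that falls behind costs just two colors. This algorithm is slow. We therefore also give a second one, based on that of Maus, with precomputed sequences and $O(\log n)$-bit registers, which uses $O(\Delta)$ colors and $O(\Delta^2\log^2 n)$ steps per node.
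\end{quote}

\section{Introduction}

Every graph of maximum degree $\Delta$ has a proper coloring with $\Delta+1$ colors, and a synchronous, reliable network can find one very quickly \cite{Lin92,BEG18,FK26}. Much less is known if the nodes run at arbitrary speeds and may crash. Fraigniaud, Lambein-Monette and Rabie \cite{FLR22} introduced a model for this setting. Each node owns a register that only its neighbors can read, and an adversary decides who moves when. An algorithm is \emph{wait-free} if every node outputs its color after a bounded number of its own steps, whatever the other nodes do.

In this model even the number of colors that can be achieved at all has been open. On a clique, the problem is the classic \emph{renaming} problem. There, $2\Delta+1$ colors suffice \cite{ABDPR90}, and they are necessary if $\Delta+1$ is a prime power \cite{HS99,CR10}. For general graphs, \cite{FLR22} gives an algorithm with $O(\Delta^2)$ colors and leaves the following question open: \emph{Can all graphs of maximum degree $\Delta$ be colored wait-free with $2\Delta+1$ colors?} Balliu, Fraigniaud, Lambein-Monette, Olivetti and Rabie \cite{BFLOR24} obtained $\frac12(\Delta+1)(\Delta+2)-1$ colors. This equals $2\Delta+1$ for $\Delta=2$, but to our knowledge no algorithm with $o(\Delta^2)$ colors was known. We answer the question affirmatively.

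The second of our two algorithms builds on the idea of Maus \cite{Mau21}. In his synchronous algorithm, a node \emph{tries} the colors of a sequence until it meets one that causes no conflict. The sequences come from polynomials of degree $f$, and the analysis charges every neighbor twice. A neighbor spoils at most $f$ trials while it moves through its own sequence, and at most $f$ more after it has stopped. The first charge needs synchrony, as it only compares entries at \emph{equal} positions of two sequences. An asynchronous adversary can line up any entry of one node with any entry of another. We show two ways to cope with asynchrony.

First, we let the nodes compute their sequences from what they have learned so far. Nodes that have reached the same position, and have the same information, try a common proper coloring and thus do not conflict. A node whose trial fails moves to the next position. From then on it avoids two colors for each neighbor that it has left behind: the color which that neighbor currently shows, and the color which it is due to try. These two charges give $2\Delta+1$ colors. The process ends because at every position somebody is left behind.

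Second, we keep the sequences fixed, as in \cite{Mau21}, but make them long. Conflicts can then no longer be bounded edge by edge. We bound their total number instead, and turn this average bound into a bound for each node by a rule that lets slow nodes catch up. This gives a fast algorithm with $O(\Delta)$ colors.

\subsection{Our Contributions}

\paragraph{The asynchronous \LOCAL{} model \cite{FLR22,BFLOR24}.}
The network is an $n$-node graph $G$ of maximum degree at most $\Delta\ge1$. Nodes have distinct identifiers from $[N]=\{1,\dots,N\}$, and we identify a node with its identifier. Every node has a register, which is initially empty. At each time $t=1,2,\dots$ the adversary \emph{activates} a nonempty set of nodes that have not yet stopped. First, all activated nodes write to their own registers. Then each of them reads the contents of its neighbors' registers. Finally, each of them either updates its state or outputs a color and stops. The register of a stopped node keeps its last value. A crashed node is one that is never activated again. In every execution, adjacent nodes that have both stopped must have different colors. The running time is the largest number of activations of a single node. Local computation is free.

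Our main result is the following.

\begin{theorem}\label{thm:main}
There is a deterministic wait-free coloring algorithm in which every node $v$ outputs a color from $\{1,\dots,2\deg(v)+1\}$. The nodes need not know $n$, $N$ or $\Delta$. Every execution has fewer than $(8n^2)^n$ time steps.
\end{theorem}

Let $\chiwf(\Delta)$ be the least number of colors with which all graphs of maximum degree at most $\Delta$ can be colored by a deterministic wait-free algorithm.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}[nosep]
\item $\chiwf(\Delta)\le 2\Delta+1$ for every $\Delta$.
\item $\chiwf(\Delta)=2\Delta+1$ if $\Delta+1$ is a prime power.
\item $\chiwf(\Delta)=(2+o(1))\Delta$ as $\Delta\to\infty$.
\end{enumerate}
\end{corollary}

The bound improves on \cite{BFLOR24} for every $\Delta\ge3$. For example, subcubic graphs need exactly $7$ colors, where the previous upper bound was $9$. The lower bounds in the corollary are known, and our contribution is the upper bound.

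\paragraph{A fast algorithm.}
Theorem~\ref{thm:main} determines what is computable, but its algorithm is slow and writes very large values. A constant factor more colors removes both drawbacks.

\begin{theorem}\label{thm:fast}
If the nodes know $\Delta$ and $N$, there is a deterministic wait-free algorithm that uses $512\Delta$ colors, registers of $O(\log N)$ bits, and $O(\Delta^2\log N\cdot\log_{2\Delta}n)$ activations per node.
\end{theorem}

For the usual range $N=n^{O(1)}$, this is $O(\Delta^2\log^2n)$ activations. We have not optimized the constant $512$. The sequences used by this algorithm are shown to exist by the probabilistic method, and the nodes find them by exhaustive search. Neither of our algorithms matches the $O(\log^* n)$ running time of the algorithms with quadratically many colors.

\subsection{Related Work}

Fraigniaud, Lambein-Monette and Rabie \cite{FLR22} mainly study cycles, for which they reach time $O(\log^*n)$. Balliu et al.\ \cite{BFLOR24} adapt Linial's algorithm \cite{Lin92} and obtain $O(\Delta^2)$ colors in time $O(\log^*n)$. Their bound of $\frac12(\Delta+1)(\Delta+2)-1$ colors needs additional time that depends only on $\Delta$. They also prove that cycles of prime length cannot be colored with four colors. In the earlier model of \cite{CDFRR19,DFFR19}, the nodes are asynchronous but the network forwards messages synchronously, even past crashed nodes. In our model, no information passes through a crashed node. Local computation with crashes is also the subject of the recent preprint \cite{GKLP26}.

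Renaming was introduced by Attiya et al.\ \cite{ABDPR90}. The recursion in Section~\ref{sec:main} is related to the renaming algorithms of Borowsky and Gafni \cite{BG93} and of Gafni and Rajsbaum \cite{GR10}. In those, too, a group of processes loses a member at each level of a recursion, and each process accounts for two names. They assign intervals of names to the groups. This relies on every process seeing every other one, and it has no evident analogue when neighborhoods differ.

Afek et al.\ \cite{ABFGLS14} study \emph{musical chairs}, a form of renaming in which each process follows a fixed word and advances when it is in conflict. Among other results, they show that random words work with a linear number of chairs. Lemma~\ref{lem:average} is a version of this idea for graphs of bounded degree. Its proof counts certificates in the manner of Moser and Tardos \cite{MT10}, using the layered normal form of Cartier and Foata \cite{CF69}.

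In the synchronous model, the trial algorithm of \cite{Mau21} unifies Linial's color reduction and the algorithm of Barenboim, Elkin and Goldenberg \cite{BEG18}. Fuchs and Kuhn \cite{FK26} recently gave a $(\Delta+1)$-coloring algorithm with $O(\sqrt\Delta+\log^*n)$ rounds.

\subsection{Roadmap}
Section~\ref{sec:main} contains the algorithm with $2\Delta+1$ colors, and Section~\ref{sec:fast} the fast algorithm. Section~\ref{sec:conclusion} lists the questions that remain open.

\section{Main Algorithm: Two Colors per Neighbor}\label{sec:main}

We first derive the corollary and then prove Theorem~\ref{thm:main}. The only external result that we use is the lower bound for renaming \cite{HS99,CR10}: if $p$ is a prime power, then $p$ processes with identifiers from a sufficiently large range cannot choose distinct names from a set of size $2p-2$ by a deterministic wait-free read/write algorithm.

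\begin{proof}[Proof of Corollary~\ref{cor:main}]
\textbf{Proof of (1).} This is immediate from Theorem~\ref{thm:main}.
\textbf{Proof of (2).} As noted in \cite{FLR22}, our model on a clique is shared memory with immediate snapshots, and coloring the clique on $p$ nodes is renaming for $p$ processes. Hence $\chiwf(\Delta)\ge2p-1$ for every prime power $p\le\Delta+1$. Take $p=\Delta+1$.
\textbf{Proof of (3).} By the prime number theorem, the largest prime $p\le\Delta+1$ is $(1-o(1))\Delta$.
\end{proof}

Both of our algorithms are \emph{trial algorithms}. In each activation, a node writes a value that specifies one color, its \emph{claim}. If no neighbor's register holds the same claim, the node outputs this color. Otherwise it continues.

\begin{observation}\label{obs:safe}
In a trial algorithm, adjacent nodes never output the same color.
\end{observation}
\begin{proof}
Suppose that $u$ outputs $a$ at time $t$. Its register holds the claim $a$ from the write at time $t$ onwards. A neighbor that claims $a$ at time $t$ or later sees this claim and does not stop.
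\end{proof}

It remains to choose the claims so that every node eventually succeeds.

\paragraph{Facts.}
Every node $v$ maintains a finite set $K_v$ of \emph{facts}, which only grows. There are three kinds of facts.
\begin{itemize}[nosep]
\item A \emph{record} $(u,i,a)$ says that $u$ claimed $a$ in its $i$-th activation.
\item An \emph{edge} $\{u,w\}$ says that $u$ and $w$ are adjacent.
\item A \emph{failure} $(u,\sigma)$ says that $u$ tried its color from the plan $\sigma$ without success. Plans are defined below.
\end{itemize}
Initially, $K_v$ contains only the dummy record $(v,0,0)$. A \emph{knowledge set} is any value that some $K_v$ takes during the execution. For a knowledge set $K$, let $H(K)$ be the graph formed by the nodes with a record in $K$ and by the edges in $K$. It will always be a subgraph of $G$. For a node $u$ of $H(K)$, let $\last_K(u)$ be its record in $K$ with the largest index $i$.

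\paragraph{Plans.}
A knowledge set $K$ defines node sets $Y_0\supseteq Y_1\supseteq\cdots$ and \emph{plans} $\sigma_0,\sigma_1,\dots$ as follows. Let $\sigma_0=H(K)$, let $Y_0$ be its node set, and let
\begin{align*}
Y_{\ell+1}&=\{u\in Y_\ell \mid (u,\sigma_\ell)\in K\},\\
\sigma_{\ell+1}&=\Big(\sigma_\ell,\ Y_{\ell+1},\ \big(\last_K(z)\big)_{z\in Y_\ell\setminus Y_{\ell+1}}\Big).
\end{align*}
We write $Y_\ell(K)$ and $\sigma_\ell(K)$ if $K$ is not clear from the context. A plan $\sigma_\ell$ determines its index $\ell$, all earlier plans, and the set $Y_\ell$. As $K$ holds finitely many failures, $Y_\ell$ is empty for large $\ell$. The \emph{level} of a node $u$ is the largest $\ell$ with $u\in Y_\ell$.

Each plan comes with a coloring $c_\ell$ of $Y_\ell$, which we define by induction on $\ell$. A node $z$ of level $j<\ell$ has been \emph{left behind}. Its \emph{reserved color} is $c_j(z)$, and its \emph{visible color} is the claim in $\last_K(z)$. Go through $Y_\ell$ in the order of increasing identifiers, and let $c_\ell(u)$ be the smallest positive integer that differs from
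\begin{enumerate}[nosep,label=(C\arabic*)]
\item $c_\ell(w)$, for each neighbor $w\in Y_\ell$ of $u$ in $H(K)$ that is already colored, and
\item the reserved color and the visible color of $z$, for each neighbor $z\notin Y_\ell$ of $u$ in $H(K)$.
\end{enumerate}
The coloring $c_\ell$ depends only on $\sigma_\ell$. The trial sequence of a node $v$ is $c_0(v),c_1(v),\dots$, and $v$ claims the first entry for which it has no failure.

\begin{framed}
\noindent\textbf{Algorithm 1:} the $i$-th activation of node $v$.
\begin{enumerate}[nosep]
\item Let $\ell$ be the level of $v$ in $K_v$. Let $\sigma=\sigma_\ell(K_v)$ and $a=c_\ell(v)$.
\item Add the record $(v,i,a)$ to $K_v$. Write $(v,a,K_v)$, and read the neighbors' registers.
\item If no neighbor claims $a$, output $a$ and stop.
\item For each nonempty register $(w,a',K')$ that was read, add $K'$ and the edge $\{v,w\}$ to $K_v$.
\item If still $\sigma_\ell(K_v)=\sigma$, add the failure $(v,\sigma)$ to $K_v$.
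\end{enumerate}
\end{framed}

Different nodes may hold different plans, and new facts may send a node back to a lower level. However, a node never returns to a plan that it has abandoned.

\begin{lemma}\label{lem:sandwich}
Let $K\subseteq K'\subseteq K''$ be knowledge sets. If $\sigma_\ell(K)=\sigma_\ell(K'')$, then $\sigma_\ell(K')=\sigma_\ell(K)$.
\end{lemma}
\begin{proof}
We use induction on $\ell$. The case $\ell=0$ holds because $H(K)\subseteq H(K')\subseteq H(K'')$. For $\ell>0$, the induction hypothesis shows that all three sets have the same plan $\sigma_{\ell-1}$. Hence $Y_\ell(K)\subseteq Y_\ell(K')\subseteq Y_\ell(K'')$, and these sets are equal. For each $z\in Y_{\ell-1}\setminus Y_\ell$, the index of the last record of $z$ does not decrease from $K$ to $K'$ to $K''$. It is the same in $K$ and $K''$, so all three records agree.
\end{proof}

The next lemma is the heart of the proof. It says that a plan cannot fail for all of its nodes.

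\begin{lemma}[Somebody is left behind]\label{lem:behind}
For every knowledge set $K$ and every $\ell$ with $Y_\ell(K)\neq\emptyset$, we have $Y_{\ell+1}(K)\ne Y_\ell(K)$. In particular, $Y_n(K)=\emptyset$.
\end{lemma}
\begin{proof}
Let $\sigma=\sigma_\ell(K)$, and let $H$, $Y_\ell$ and $c_\ell$ be the graph, the node set and the coloring of this plan. Suppose that every $u\in Y_\ell$ creates the failure $(u,\sigma)$ during the execution, and let $t_u$ be the first time at which it does so. Choose $x\in Y_\ell$ for which $t=t_x$ is largest.

At time $t$, node $x$ claims $a=c_\ell(x)$ and finds the claim $a$ in the register of a neighbor $z$. Let $K''$ be the knowledge of $x$ after Step~4. By the test in Step~5, $\sigma_\ell(K'')=\sigma$. As $K''$ contains the edge $\{x,z\}$, this edge belongs to $H$. Moreover, $\last_{K''}(z)$ is the record that $z$ wrote most recently, and its claim is $a$.

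\textbf{Case 1: $z\notin Y_\ell$.} Then the visible color of $z$ in $\sigma$ is $a$. By (C2), $c_\ell(x)\ne a$, which is a contradiction.

\textbf{Case 2: $z\in Y_\ell$.} Then $t_z\le t$. Let $K^-$ be the knowledge that $z$ used in Step~1 at time $t_z$, so that $\sigma_\ell(K^-)=\sigma$. Let $K'$ be the knowledge that $z$ used in Step~1 of its last activation up to and including time $t$. This is the activation in which it wrote the claim that $x$ sees. We have $K^-\subseteq K'\subseteq K''$, and Lemma~\ref{lem:sandwich} gives $\sigma_\ell(K')=\sigma$. Hence the level of $z$ in $K'$ is at least $\ell$.

If this level is $\ell$, then $z$ claims $c_\ell(z)$, which differs from $c_\ell(x)$ by (C1). Suppose that the level is larger. The failure $(x,\sigma)$ is first created at the end of time step $t$, so it is not in $K'$. Therefore $x$ has level exactly $\ell$ in $K'$, and its reserved color is $c_\ell(x)$. By (C2), the claim of $z$ again differs from $c_\ell(x)$. Both possibilities contradict the choice of $z$.
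\end{proof}

For a nonempty node set $S$, an \emph{$S$-sweep} is a time interval in which every node of $S$ is activated and no other node is.

\begin{lemma}\label{lem:sweeps}
No execution contains $8n^2$ consecutive $S$-sweeps for the same set $S$.
\end{lemma}
\begin{proof}
Suppose that there are such sweeps. No node of $S$ stops before the last one, and we only consider the first $8n^2-1$ sweeps. Let $A$ be the node set of a connected component of $G[S]$. The neighbors of $A$ outside $A$ are not in $S$, so their registers do not change.

\textbf{Spreading facts.} A fact that a node of $A$ knows at the end of a sweep is in its register after the next sweep. Its neighbors in $A$ know the fact one sweep later. So all nodes of $A$ know it after $2n$ further sweeps.

Every node of $A$ has written by the end of the first sweep. During the second sweep, it learns its edges to all neighbors with a nonempty register, and the facts in all neighboring registers outside $A$. Let $K^\circ$ be the union of the sets $K_v$, $v\in A$, at the end of the second sweep. After sweep $2n+2$, the following holds for every $v\in A$:
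\begin{equation}\label{eq:closed}
K_v\supseteq K^\circ,\text{ and }K_v\setminus K^\circ\text{ contains only records and failures of nodes of }A.
\end{equation}

\textbf{The plans settle.} Let $s_\ell=2n+2+\ell(2n+1)$. We claim for $\ell=0,\dots,n$ that, from the end of sweep $s_\ell$ onwards, all nodes of $A$ have one and the same plan $\sigma_\ell$, which no longer changes and satisfies $A\subseteq Y_\ell$.

For $\ell=0$ this follows from \eqref{eq:closed}, since every node of $A$ has a record in $K^\circ$. Assume the claim for some $\ell<n$, and consider an activation of $v\in A$ in sweep $s_\ell+1$. If $K_v$ does not yet contain $(v,\sigma_\ell)$, then the level of $v$ is exactly $\ell$. As $v$ does not stop and its plan $\sigma_\ell$ does not change, it creates this failure in Step~5. After $2n$ more sweeps, all nodes of $A$ know all failures $(v,\sigma_\ell)$ with $v\in A$. By \eqref{eq:closed}, from then on they all compute
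\[
Y_{\ell+1}=A\cup\{z\in Y_\ell\setminus A\mid (z,\sigma_\ell)\in K^\circ\}.
\]
The nodes of $Y_\ell\setminus Y_{\ell+1}$ lie outside $A$, so their last records are those in $K^\circ$. Hence $\sigma_{\ell+1}$ is common to all nodes of $A$ and no longer changes. This proves the claim.

We have $s_n=2n^2+3n+2\le8n^2-1$. So there is a knowledge set with $A\subseteq Y_n$, contradicting Lemma~\ref{lem:behind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Properness:} Algorithm~1 is a trial algorithm, so Observation~\ref{obs:safe} applies.

\textbf{Number of colors:} In (C1) and (C2), each neighbor of $v$ excludes at most two colors. Hence every claim of $v$ is at most $2\deg(v)+1$.

\textbf{Termination:} We show by induction on $j$ that every interval of $(8n^2)^j$ time steps activates more than $j$ distinct nodes. This is clear for $j=0$. Suppose that an interval of length $(8n^2)^j$, $j\geq1$, activates only a set $S$ of at most $j$ nodes. Cut it into $8n^2$ intervals of equal length. By induction, each of them activates at least $j$ nodes, and is therefore an $S$-sweep. This contradicts Lemma~\ref{lem:sweeps}. For $j=n$ we obtain that no execution has $(8n^2)^n$ time steps.
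\end{proof}

\begin{remark}
The same proof gives wait-free \emph{list coloring} from arbitrary lists with at least $2\deg(v)+1$ colors. Include the list of a node in its records and in $H(K)$, and let $c_\ell(u)$ be the first color in the list of $u$ that is permitted by (C1) and (C2).
\end{remark}

\section{A Fast Algorithm with Fixed Sequences}\label{sec:fast}

In this section we prove Theorem~\ref{thm:fast}. We may assume $\Delta<N$. Set
\[
q=256\Delta,\qquad \lambda=\lceil\log_2(256N)\rceil,\qquad R=48\Delta^2\lambda+1 .
\]
Every identifier $v\in[N]$ has a fixed sequence $s_v\in[q]^R$, chosen in Lemma~\ref{lem:words} below. A node works through its sequence once per \emph{phase}. Even and odd phases use disjoint palettes, so there are $2q=512\Delta$ colors.

\begin{framed}
\noindent\textbf{Algorithm 2:} an activation of node $v$ in phase $h$ at position $j$ (initially $h=0$, $j=1$).
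\begin{enumerate}[nosep]
\item Write $(v,h,j)$, which claims the color $\big(h\bmod2,\ s_v(j)\big)$. Read the neighbors' registers.
\item If no neighbor has the same claim, output it and stop.
\item Let $h'$ be the largest phase in a neighbor's register.\\
If $h'\ge h+2$, \emph{jump}: set $(h,j):=(h'-1,1)$.\\
Otherwise, if $j<R$, set $j:=j+1$.\\
Otherwise set $(h,j):=(h+1,1)$.
\end{enumerate}
\end{framed}

The two palettes separate consecutive phases, and the jumps ensure that a neighbor in a much earlier phase does little harm. The main task is to bound the conflicts within a phase. We first describe the patterns that the sequences have to avoid.

\paragraph{Certificates.}
An \emph{entry} is a pair $(v,j)\in[N]\times[R]$, and its \emph{value} is $s_v(j)$. For a set of entries, let $j_v$ be the largest position that occurs with $v$. The \emph{extent} of the set is $\sum_v(j_v-1)$, summed over the identifiers that occur. A \emph{$(y,P)$-certificate} consists of a set $U$ of $y$ identifiers and one of the following two structures. In both, all entries have their identifier in $U$, and together they have extent at most $3P$.
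\begin{description}[nosep]
\item[Type A.] A graph $F$ on $U$ of maximum degree at most $\Delta$, and $P$ pairs of entries $\{(v,j),(w,i)\}$ with $\{v,w\}\in E(F)$. The pairs form a forest on the entries. They can be listed in an order in which the positions of each identifier are nondecreasing. The certificate is \emph{satisfied} if the two entries of every pair have the same value.
\item[Type B.] A set $B_v\subseteq[q]$ of size $2\Delta$ for each $v\in U$, and $P$ distinct entries. The certificate is \emph{satisfied} if $s_v(j)\in B_v$ for each of these entries $(v,j)$.
\end{description}

\begin{lemma}\label{lem:words}
There are sequences $s_1,\dots,s_N$ that satisfy no $(y,P)$-certificate with $y\ge1$ and $P\ge4\Delta\lambda y$.
\end{lemma}
\begin{proof}
Choose all values independently and uniformly from $[q]$. Note that $N+1\le2^\lambda$, $q\le2^\lambda$ and $\lambda\ge9$. Fix $y$ and $P$.

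\textbf{Type A:} There are at most $(N+1)^{y(\Delta+1)}\le2^{2\Delta\lambda y}$ choices for $U$ and $F$. Take an admissible order of the pairs. Define the \emph{height} of a pair to be one more than the largest height of an earlier pair with which it shares an identifier, or $1$ if there is no such pair. Pairs of equal height have disjoint identifiers. Sorting by height keeps the order of the pairs at each identifier, so the sorted order is admissible too.

We encode the edges of $F$ that underlie the pairs, height by height. Let $U_0=U$, and for $r\geq1$ let $U_r$ be the set of identifiers in pairs of height $r$. Each pair of height $r$ has an identifier in $U_{r-1}$, and we designate one such identifier. For $r=1,2,\dots$ and each $v\in U_{r-1}$ in increasing order, write one bit that says whether $v$ is designated for a pair of height $r$. If it is, also name the other identifier among the at most $\Delta$ neighbors of $v$ in $F$. This uses $\sum_r|U_r|=y+2P$ bits and $P$ names, which gives at most $2^{y+2P}\Delta^P$ possibilities.

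It remains to encode the $2P$ positions. For each of them, give its increase over the previous position of the same identifier, starting from $1$. These nonnegative integers sum to at most $3P$, so there are at most $\binom{5P}{2P}\le2^{5P}$ possibilities.

Since the pairs form a forest, a fixed certificate is satisfied with probability $q^{-P}$. The expected number of satisfied certificates of type A is thus at most
\[
2^{2\Delta\lambda y+y}\,(128\Delta/q)^P=2^{2\Delta\lambda y+y-P}.
\]

\textbf{Type B:} There are at most $N^yq^{2\Delta y}\le2^{3\Delta\lambda y}$ choices for $U$ and the sets $B_v$. There are at most $2^{P+y}$ ways to say how many entries each identifier has. Encoding the positions by their increases, as above, gives at most $\binom{4P}{P}\le2^{4P}$ possibilities. A fixed certificate is satisfied with probability $(2\Delta/q)^P$. So the expected number of satisfied certificates of type B is at most
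\[
2^{3\Delta\lambda y+y}\,(64\Delta/q)^P\le2^{3\Delta\lambda y+y-P}.
\]

\textbf{Union bound:} Summing both bounds over $y\ge1$ and $P\ge4\Delta\lambda y$ gives at most
\[
\sum_{y\ge1}2^{y+2-\Delta\lambda y}\le\sum_{y\ge1}2^{2-8y}<1. \qedhere
\]
\end{proof}

The property in Lemma~\ref{lem:words} can be checked by a finite computation. All nodes use the lexicographically first family of sequences that has it.

Now fix a finite prefix of an execution. Let $y_h$ be the number of nodes that write in phase $h$, and let $x_h$ be the number of nodes that write position $R$ in phase $h$.

\begin{lemma}[Few nodes exhaust a phase]\label{lem:average}
For every $h$ we have $x_h\le y_h/(4\Delta)$.
\end{lemma}
\begin{proof}
Let $U$ be the set of the $y=y_h$ nodes that write in phase $h$. A node $v\in U$ writes the positions $1,\dots,m_v$ in this phase, for some $m_v\geq1$. Let $M=\sum_{v\in U}(m_v-1)$. If $M=0$, then $x_h=0$. So assume $M>0$, and set $P=\lceil M/3\rceil$. All entries written in phase $h$ together have extent $M\le3P$.

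Consider one of the $M$ entries $(v,j)$ with $j<m_v$. When $v$ wrote it, $v$ saw a neighbor $w$ with the same claim and did not jump. So the phase in the register of $w$ was at most $h+1$ and had the same parity as $h$. Fix one such $w$. Call the entry \emph{current} if this phase was $h$, and \emph{stale} if it was at most $h-2$.

\textbf{Case 1: at least $M/3$ entries are stale.} Let $t$ be the time of the first write of $v$ in phase $h$. If a neighbor $w$ is activated at time $t$ or later, it sees $v$ in phase at least $h$. It then stops or continues in phase at least $h-1$. Hence, from time $t$ on, the register of $w$ shows at most two different values with phase at most $h-2$: the one it holds at time $t$, and possibly the next one. The values of all stale entries of $v$ therefore lie in a set $B_v$ of size $2\Delta$. Any $P$ stale entries give a satisfied $(y,P)$-certificate of type B.

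\textbf{Case 2: more than $2M/3$ entries are current.} Join each current entry $(v,j)$ to the entry $(w,i)$ that the register of $w$ showed at that time. The two entries have the same value. The resulting graph on the entries has no loops and more than $2M/3$ non-isolated vertices. A spanning forest has at least half as many edges as there are non-isolated vertices, so it has at least $P$ edges. Take $P$ of them, and order each by a time at which its two entries were in the registers together. Within a phase, the position in a register never decreases, so this order is admissible. With $F=G[U]$ we obtain a satisfied $(y,P)$-certificate of type A.

In both cases Lemma~\ref{lem:words} gives $P<4\Delta\lambda y$. Hence
\[
x_h\cdot48\Delta^2\lambda=x_h(R-1)\le M\le3P<12\Delta\lambda y. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
\textbf{Properness:} Algorithm~2 is a trial algorithm with $512\Delta$ colors, so Observation~\ref{obs:safe} applies.

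\textbf{Number of phases:} A node enters phase $h\ge1$ in one of two ways. Either it has written position $R$ in phase $h-1$, or it jumps after seeing a neighbor in phase $h+1$. By Lemma~\ref{lem:average},
\begin{equation}\label{eq:rec}
y_h\le x_{h-1}+\Delta\,y_{h+1}\le\frac{y_{h-1}}{4\Delta}+\Delta\,y_{h+1}.
\end{equation}
We claim that $y_h\le y_{h-1}/(2\Delta)$ for all $h\ge1$. As the prefix is finite, $y_h=0$ for large $h$, and we use downward induction. If $y_{h+1}\le y_h/(2\Delta)$, then \eqref{eq:rec} gives $y_h/2\le y_{h-1}/(4\Delta)$, which is the claim for $h$. Thus $y_h\le n/(2\Delta)^h$, and no node ever writes a phase larger than $\log_{2\Delta}n$.

\textbf{Time and register size:} A node is activated at most $R$ times per phase. This gives at most $R\,(1+\log_{2\Delta}n)=O(\Delta^2\log N\cdot\log_{2\Delta}n)$ activations, where we use that $\Delta\le n$ without loss of generality. (If the nodes are only given a larger bound $\Delta$, the last factor is to be read as at least $1$.) A register holds an identifier, a phase and a position, which take $O(\log N)$ bits.
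\end{proof}

\section{Conclusion}\label{sec:conclusion}

With respect to the number of colors, wait-free coloring of arbitrary graphs is essentially no harder than renaming: $2\Delta+1$ colors suffice. Both of our algorithms try colors from a sequence, as in \cite{Mau21}. In the first, reserved colors take over the role of synchrony. In the second, this role is played by long sequences together with a rule for catching up.

The trade-off between colors and time remains open. It is now known that $O(\Delta^2)$ colors can be reached in time $O(\log^*n)$ \cite{BFLOR24}, that $O(\Delta)$ colors can be reached in time $O(\Delta^2\log^2n)$, and that $2\Delta+1$ colors can be reached in time $n^{O(n)}$. We do not know whether $2\Delta+1$ colors are possible in polynomial time, or whether $O(\Delta)$ colors are possible in time $f(\Delta)+O(\log^*n)$ for some function $f$. The obstacle in Algorithm~1 is that Lemma~\ref{lem:behind} leaves a node behind somewhere in the graph, but not necessarily close to a given node. Finally, if $\Delta+1$ is not a prime power, Corollary~\ref{cor:main} leaves a lower order gap in the value of $\chiwf(\Delta)$.

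\begin{thebibliography}{99}
\small

\bibitem{ABFGLS14}
Y.~Afek, Y.~Babichenko, U.~Feige, E.~Gafni, N.~Linial, and B.~Sudakov.
Musical chairs. \emph{SIAM Journal on Discrete Mathematics}, 28(3), 2014.

\bibitem{ABDPR90}
H.~Attiya, A.~Bar-Noy, D.~Dolev, D.~Peleg, and R.~Reischuk.
Renaming in an asynchronous environment. \emph{Journal of the ACM}, 37(3), 1990.

\bibitem{BFLOR24}
A.~Balliu, P.~Fraigniaud, P.~Lambein-Monette, D.~Olivetti, and M.~Rabie.
Asynchronous fault-tolerant distributed proper coloring of graphs. In \emph{DISC}, 2024.

\bibitem{BEG18}
L.~Barenboim, M.~Elkin, and U.~Goldenberg.
Locally-iterative distributed $(\Delta+1)$-coloring below Szegedy--Vishwanathan barrier, and applications to self-stabilization and to restricted-bandwidth models. In \emph{PODC}, 2018.

\bibitem{BG93}
E.~Borowsky and E.~Gafni.
Immediate atomic snapshots and fast renaming. In \emph{PODC}, 1993.

\bibitem{CF69}
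P.~Cartier and D.~Foata.
\emph{Probl\`emes combinatoires de commutation et r\'earrangements}. Lecture Notes in Mathematics 85, Springer, 1969.

\bibitem{CDFRR19}
A.~Casta\~neda, C.~Delporte-Gallet, H.~Fauconnier, S.~Rajsbaum, and M.~Raynal.
Making local algorithms wait-free: the case of ring coloring. \emph{Theory of Computing Systems}, 63(2), 2019.

\bibitem{CR10}
A.~Casta\~neda and S.~Rajsbaum.
New combinatorial topology bounds for renaming: the lower bound. \emph{Distributed Computing}, 22, 2010.

\bibitem{DFFR19}
C.~Delporte-Gallet, H.~Fauconnier, P.~Fraigniaud, and M.~Rabie.
Distributed computing in the asynchronous LOCAL model. In \emph{SSS}, 2019.

\bibitem{FLR22}
P.~Fraigniaud, P.~Lambein-Monette, and M.~Rabie.
Fault tolerant coloring of the asynchronous cycle. In \emph{DISC}, 2022.

\bibitem{FK26}
M.~Fuchs and F.~Kuhn.
Distributed $(\Delta+1)$-coloring in $O(\sqrt\Delta+\log^*n)$ rounds. arXiv:2610.16575, 2026.

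\bibitem{GR10}
E.~Gafni and S.~Rajsbaum.
Recursion in distributed computing. In \emph{SSS}, 2010.

\bibitem{GKLP26}
D.~Ghinea, F.~Kuhn, C.-D.~Liu-Zhang, and Z.~Parsaeian.
Local distributed computation under crash failures. arXiv:2611.04898, 2026.

\bibitem{HS99}
M.~Herlihy and N.~Shavit.
The topological structure of asynchronous computability. \emph{Journal of the ACM}, 46(6), 1999.

\bibitem{Lin92}
N.~Linial.
Locality in distributed graph algorithms. \emph{SIAM Journal on Computing}, 21(1), 1992.

\bibitem{Mau21}
Y.~Maus.
Distributed graph coloring made easy. In \emph{SPAA}, 2021.

\bibitem{MT10}
R.~A.~Moser and G.~Tardos.
A constructive proof of the general Lov\'asz local lemma. \emph{Journal of the ACM}, 57(2), 2010.

\end{thebibliography}

\end{document}
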